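\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Near-perfect strategies for imitation and projection games]
{Near-perfect strategies for imitation and projection games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quantum commuting strategy that loses an imitation game with probability $\eps$ lies within $O(\sqrt{\eps})$ of a tracial strategy, and that the exponent is optimal. As a consequence, we characterise the perfect quantum approximate strategies of all imitation games in terms of amenable traces, as was previously known for mirror games. We then consider \emph{agreement games}, which include all projection games, and prove that a strategy losing with probability $\eps$ can be replaced by a projective tracial one losing with probability at most $750\sqrt{\eps}$. This bound is optimal up to the constant. It improves the known exponent $1/4$ and removes the dependence on the context size, answering a question of Culf. For general imitation games, we show that a dependence on the number of answers is unavoidable.
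\end{abstract}

\maketitle

\section{Introduction}

Among the quantum correlations between two separated parties, the most tractable are those given by a trace on a single operator algebra. In finite dimensions, they are produced by maximally entangled states. For many non-local games, winning with certainty forces the players to use a correlation of this kind; this was shown for binary constraint system games in \cite{cm} and for synchronous games in \cite{psstw}. Lupini, Man\v{c}inska, Paulsen, Roberson, Scarpa, Severini, Todorov and Winter \cite{lmp} unified these results by introducing imitation games. They proved that the perfect quantum commuting strategies of such a game $\cl G$ come from traces on a C*-algebra $C^*(\cl G)$, and the perfect quantum strategies from its finite dimensional representations. They described the perfect quantum approximate strategies, through amenable traces, only for the subclass of mirror games, extending \cite{kps}. Liang, Yu and Zhi \cite{lyz} asked for such a description for all imitation games, and obtained one in a special case with two questions and two answers for one player. Some hypothesis on the game is needed, since there are games that can be won with certainty, but not with maximally entangled states \cite{lalonde, man}.

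For strategies that lose with a small probability $\eps$, results are available for particular classes. Vidick \cite{vid} showed that almost synchronous quantum correlations are close to tracial ones, and Lin \cite{lin} and Marrakchi and de la Salle \cite{mds} extended this to the commuting model. For synchronous games, \cite{mds} yields a tracial strategy losing with probability $O(\eps^{1/4})$. Paddock \cite{pad} treated binary constraint system games, with constants depending on the size of the system. Culf \cite{culf} obtained the bound $148(L\eps)^{1/4}$ for projection games, where $1/L$ is the least non-zero conditional probability of Bob's question given Alice's; for a constraint system, $L$ is the largest context size. He asked whether the dependence on $L$ is necessary, and whether other classes of games are robustly tracial.

This paper answers these questions and determines the optimal exponent. Section \ref{s_prel} contains the background, and Section \ref{s_round} the operator algebraic results. The main one, Theorem \ref{th_round}, rounds an arbitrarily large commuting family of observables at once, with a loss governed only by their \emph{average} commutator with the state.

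In Section \ref{s_imit}, we prove that every quantum commuting strategy of an imitation game is within $O(\sqrt\eps)$ of a tracial one (Theorem \ref{th_robust}). The case $\eps=0$ recovers the quantum commuting and quantum characterisations of \cite{lmp}, and the limit $\eps\to 0$ gives the quantum approximate one for all imitation games (Theorem \ref{th_qa}). For mirror games, and so for synchronous games, the bound on the losing probability does not involve the number of answers.

In Section \ref{s_agree}, we consider games in which the referee checks that a function of Alice's answer equals a function of Bob's. For all such games and all question distributions, we prove that
$$1-\omega_{\rm tr}\leq 750\sqrt{1-\omega_{\rm qc}}\quad\mbox{ and }\quad 1-\omega_{\rm qm}\leq 750\sqrt{1-\omega_{\rm q}},$$
where $\omega_{\rm tr}$ and $\omega_{\rm qm}$ are the values attained by projective measurements with tracial and maximally entangled states, respectively.

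In Section \ref{s_opt}, we show that the exponent $1/2$ is optimal for imitation, projection and synchronous games, and that no size-free bound holds for all imitation games. We do not determine the best dependence of Theorem \ref{th_robust} on the number of answers or on the question distribution.

\section{Preliminaries}\label{s_prel}

We follow the notation of \cite{lmp}. Throughout, $\cl G=(X,Y,A,B,\lambda)$ is a game with finite question sets $X,Y$, finite answer sets $A,B$ and rule function $\lambda:X\times Y\times A\times B\to\{0,1\}$, and $m=\max\{|A|,|B|\}$. In examples, the admissible answers may depend on the question; inadmissible ones always lose. The sets of quantum, quantum approximate and quantum commuting correlations are $\cl C_{\rm q}$, $\cl C_{\rm qa}=\overline{\cl C_{\rm q}}$ and $\cl C_{\rm qc}$. We let $\cl C_{\rm tr}$ be the set of correlations
$$p(a,b|x,y)=\tau(r_{x,a}s_{y,b}),$$
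where $(r_{x,a})_a$ and $(s_{y,b})_b$ are projection-valued measures (PVM's) in a unital C*-algebra with a tracial state $\tau$. The set $\cl C_{\rm qm}$ is the convex hull of those for which the algebra is a matrix algebra.

Let $\nu$ be a probability distribution on $X\times Y$ whose marginals have full support. Set
$$\eps_{x,y}(p)=\sum_{a,b:\,\lambda(x,y,a,b)=0}p(a,b|x,y),\qquad \eps(p)=\bb E_{(x,y)\sim\nu}\,\eps_{x,y}(p),$$
and $\omega_{\rm x}=1-\inf\{\eps(p):p\in\cl C_{\rm x}\}$. A strategy $p$ is \emph{perfect} if $\eps_{x,y}(p)=0$ for all $x,y$, and $\cl C_{\rm x}(\cl G)$ is the set of perfect strategies in $\cl C_{\rm x}$.

As in \cite{mds}, we work in the core $N\supseteq M$ of a von Neumann algebra $M$. It carries a normal faithful semifinite trace $\tau$, and the Haagerup space $L^2(M)$, with norm $\|z\|=\tr(z^*z)^{1/2}$, consists of operators affiliated with $N$. The norms of $L^2(N,\tau)$ and $L^1(N,\tau)$ are denoted by $\|\cdot\|_\tau$ and $\|\cdot\|_1$. If $M=M_d$, then $N$ consists of the bounded measurable functions $(0,\infty)\to M_d$, $\tau$ is the integral of the usual trace, and $h\in L^2(M)$ is identified with $r\mapsto r^{-1/2}h$.

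For a positive unit vector $h\in L^2(M)$, put $e_t=\chi_{(t,\infty)}(h)$ and $e=e_1$. We use three facts from \cite[Section 1]{mds}; the last two extend results of Connes \cite{connes}. First,
\begin{equation}\label{eq_tau}
\tau(e_tz)=t^{-2}\tr(h^2z),\qquad z\in M,\ t>0.
\end{equation}
Second, for all positive $h,k\in L^2(M)$,
\begin{equation}\label{eq_connes}
\|\chi_{(1,\infty)}(h)-\chi_{(1,\infty)}(k)\|_\tau^2\leq\|h-k\|\,\|h+k\|.
\end{equation}
Third, there is a finite measure $\mu$ on $[0,1]$ with $\|h-k\|^2=\int(2s-1)^2d\mu(s)$ such that, for all Borel functions $f,g\geq0$ with $f(0)g(0)=0$,
\begin{equation}\label{eq_joint}
\tau(f(h)g(k))=\int_0^1\int_0^\infty f\Big(\frac{s}{\sqrt r}\Big)g\Big(\frac{1-s}{\sqrt r}\Big)\,dr\,d\mu(s).
\end{equation}

We also need the Araki--Yamagami inequality \cite{ay}
\begin{equation}\label{eq_ay}
\big\||z|-|w|\big\|^2+\big\||z^*|-|w^*|\big\|^2\leq2\|z-w\|^2,\qquad z,w\in L^2(M).
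\end{equation}
It holds for any $M$, since the polar decomposition and the Cauchy--Schwarz inequality give $|\tr(z^*w)|^2\leq\tr(|z||w|)\tr(|z^*||w^*|)$. Taking $z=UhV$ and $w=h$, for selfadjoint unitaries $U,V\in M$, we get
\begin{equation}\label{eq_uv}
\|[U,h]\|^2+\|[V,h]\|^2\leq2\|Uh-hV\|^2.
\end{equation}

\begin{lemma}\label{l_form}
Let $p\in\cl C_{\rm qc}$. There exist a von Neumann algebra $M$, a positive unit vector $h\in L^2(M)$ and PVM's $(P_{x,a})_a$, $(Q_{y,b})_b$ in $M$ such that
$$p(a,b|x,y)=\|P_{x,a}hQ_{y,b}\|^2.$$
Any PVM's in $(eNe,\tau)$ define a correlation $p'\in\cl C_{\rm tr}$. If $p\in\cl C_{\rm q}$, then $M$ can be taken to be a matrix algebra, and then $p'\in\cl C_{\rm qm}$.
\end{lemma}

\begin{proof}
By the proof of \cite[Theorem 2.1]{mds}, $p(a,b|x,y)=\tr(P_{x,a}hQ'_{y,b}h)$ for PVM's $P_x$ and POVM's $Q'_y$ in some $M$. Let $v$ be the column $((Q'_{y,b})^{1/2})_{b}$ and
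$$w=\begin{pmatrix}0&v^*\\ v&1-vv^*\end{pmatrix}\in M\otimes M_{|B|+1},$$
a selfadjoint unitary, with rows indexed by $\{0\}\sqcup B$. The projections $w(1\otimes E_{bb})w$, with $w(1\otimes E_{00})w$ added to one of them, form a PVM whose $(0,0)$-entry is $Q'_y$. Replace $P_{x,a}$ by $P_{x,a}\otimes1$ and $h$ by $h\otimes E_{00}$. The second claim holds as $\tau(e)=1$.

If $p\in\cl C_{\rm q}$, the Schmidt decomposition gives the required form in a matrix algebra. Then $p'$ is the barycentre of a probability measure on the finite dimensional convex set $\cl C_{\rm qm}$, and so belongs to it.
\end{proof}

\begin{lemma}\label{l_lip}
If $\phi:[0,\infty)\to[0,1]$ is Lipschitz and vanishes on $[0,1]$, and $h,k\in L^2(M)$ are positive, then
$$\|\phi(h)-\phi(k)\|_\tau^2\leq2\|h-k\|^2\int_1^\infty\phi'(t)^2\,dt.$$
\end{lemma}

\begin{proof}
For $0\leq s'\leq s$, the Cauchy--Schwarz inequality and Fubini's theorem give
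\begin{align*}
\int_0^\infty\Big|\phi\Big(\frac s{\sqrt r}\Big)-\phi\Big(\frac{s'}{\sqrt r}\Big)\Big|^2dr
&\leq\int_0^\infty\frac{s-s'}{\sqrt r}\int_{s'/\sqrt r}^{s/\sqrt r}\phi'(t)^2\,dt\,dr\\
&=2(s-s')^2\int_1^\infty\phi'(t)^2\,\frac{dt}t.
\end{align*}
Now expand $\|\phi(h)-\phi(k)\|_\tau^2$ and apply (\ref{eq_joint}).
\end{proof}

\section{Rounding projection-valued measures}\label{s_round}

In this section, we replace a PVM $(P_a)_{a\in A}$ in $M$ by a PVM in the finite corner $eNe$. Fix a random vector $u\in\{-1,1\}^A$, with an arbitrary distribution, and set
$$U=\sum_au_aP_a,\qquad d(a,a')=\bb P(u_a\neq u_{a'}),\qquad C_a=\sum_{a'}d(a,a')P_{a'}.$$
Thus $C_a=\frac14\bb E(U-u_a)^2$ and $0\leq C_a\leq1$. The \emph{energy} of a selfadjoint $z\in L^2(N,\tau)$ is the quadratic form
$$\cl E(z)=\tfrac14\bb E\|[U,z]\|_\tau^2=\sum_{a,a'}d(a,a')\|P_azP_{a'}\|_\tau^2.$$
If $g$ is a projection of finite trace, $c\in\bb R$ and $D=U-c$, then
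\begin{equation}\label{eq_en}
\tfrac12\|[U,g]\|_\tau^2=\tau(gD^2)-\tau(gDgD).
\end{equation}
Taking $c=u_a$, we see that $\cl E(g)\leq2\tau(gC_a)$ for every $a$. Clearly, also $\cl E(g)\leq\tau(g)$.

The next three lemmas were suggested by determinantal point processes. In a matrix algebra, they are block versions of conditioning on one site, of dilating a kernel to a projection \cite{lyons}, and of the Gram--Schmidt sampling algorithm of \cite{hkpv}. The first holds in any von Neumann algebra with a normal faithful semifinite trace.

\begin{lemma}\label{l_step}
Let $g$ and $q$ be projections with $\tau(g)<\infty$. For $0<t<1$, let
$$g^t=\chi_{(t,1]}(qgq)+\chi_{[1-t,1]}(q^\perp gq^\perp).$$
\begin{itemize}
\item[(i)] The projection $g^t$ is equivalent to $g$. It commutes with $q$, and with every projection that commutes with $g$ and $q$. Moreover, $\int_0^1g^tdt=qgq+q^\perp gq^\perp$.
\item[(ii)] Let $f\leq q^\perp$ be a projection. If $f\leq g$ then $f\leq g^t$, and if $fg=0$ then $fg^t=0$.
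\item[(iii)] If $U$ is selfadjoint and $Uq=cq$ for some $c\in\bb R$, then $\int_0^1\|[U,g^t]\|_\tau^2dt\leq\|[U,g]\|_\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By the polar decomposition, the two summands of $g^t$ are equivalent to $\chi_{(t,1]}(gqg)$ and $\chi_{[1-t,1]}(gq^\perp g)=g\chi_{[0,t]}(gqg)$, which add up to $g$. The rest of (i), and (ii), follow from the functional calculus.

(iii) Let $T=q^\perp gq^\perp$ and $T_t=\chi_{[1-t,1]}(T)=q^\perp g^tq^\perp$. Since $D=U-c$ satisfies $D=q^\perp Dq^\perp$, we may replace $g$ by $T$, and $g^t$ by $T_t$, on the right hand side of (\ref{eq_en}). As $\int_0^1T_tdt=T$, it suffices to show that
$$\tau(TDTD)\leq\int_0^1\tau(T_tDT_tD)\,dt.$$
For $s\leq t$ we have $T_t-T_s\geq0$, and hence $\tau((T_t-T_s)D(T_t-T_s)D)\geq0$. Thus
$$2\tau(T_sDT_tD)\leq\tau(T_sDT_sD)+\tau(T_tDT_tD),$$
and it remains to integrate over $s$ and $t$.
\end{proof}

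Write $\delta=\frac14\bb E\|[U,h]\|^2$. For the spectral projection $e$, (\ref{eq_connes}) only gives an energy of order $\sqrt\delta$. We can do much better by allowing projections that do not commute with $h$.

\begin{lemma}\label{l_cut}
For every $\sigma>0$ there exists a projection $F\in N$ such that $e_{1+2\sigma}\leq F\leq e_{1+\sigma}$ and $\cl E(F)\leq10\delta/\sigma$.
\end{lemma}

\begin{proof}
Let $z$ be the sum of the support projections of the operators $P_aeP_a$. Then $z\geq e$, $\tau(z)\leq|A|$, and $z$ commutes with each $P_a$. Let $\theta$ be the continuous function that is $0$ on $[0,1+\sigma]$, is $\pi/2$ on $[1+2\sigma,\infty)$, and is affine in between. Put $\phi_1=\sin^2\theta$ and $\phi_2=\sin\theta\cos\theta$. Then
$$g=\begin{pmatrix}\phi_1(h)&\phi_2(h)\\ \phi_2(h)&z-\phi_1(h)\end{pmatrix}$$
is a projection of finite trace in $M_2(N)$, where we define the energy using $U\oplus U$. Since $(\phi_1')^2+(\phi_2')^2=(\theta')^2$, Lemma \ref{l_lip} with $k=UhU$ gives
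$$\cl E(g)=2\cl E(\phi_1(h))+2\cl E(\phi_2(h))\leq4\delta\int(\theta')^2=\pi^2\delta/\sigma.$$

Apply Lemma \ref{l_step} successively with $q=0\oplus P_a$, $a\in A$. By (iii), at each step we can choose $t$ so that the energy does not increase. By (i), the final projection commutes with $0\oplus1$, so it has the form $F\oplus F'$, and $\cl E(F)\leq\cl E(g)$. The projection $e_{1+2\sigma}\oplus0$ lies under $g$, and $(1-e_{1+\sigma})\oplus0$ is orthogonal to $g$. By (ii), both properties persist.
\end{proof}

For $0<E\leq t$, let $\Psi(t,E)=E(1+\log(t/E))$, and set $\Psi(t,0)=0$. This function is continuous, and non-decreasing in each variable, on $\{0\leq E\leq t\}$. Since $1+\log s\leq s$, for $E>0$ we have
\begin{equation}\label{eq_tangent}
\Psi(t',E')-\Psi(t,E)\leq\frac Et(t'-t)+(E'-E)\log\frac tE.
\end{equation}

\begin{lemma}\label{l_gs}
Every projection $g\in N$ of finite trace is a sum of mutually orthogonal projections $r_a$, $a\in A$, such that
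$$\sum_a\tau(r_aC_a)\leq\Psi(\tau(g),\cl E(g)).$$
\end{lemma}

\begin{proof}
Denote the right hand side by $\Psi(g)$. We claim that, if $g\neq0$, there exist $a\in A$ and a non-zero projection $f\leq g$ with
\begin{equation}\label{eq_greedy}
\tau(fC_a)+\Psi(g-f)\leq\Psi(g).
\end{equation}
Let $f=f_{a,s}=\chi_{(s,1]}(gP_ag)$, and write $\int$ for summation over $a$ and integration over $s\in(0,1)$. Set $t=\tau(g)$ and $E=\cl E(g)$. Since $\int_0^1f_{a,s}ds=gP_ag$, we have
$$\int f=g\quad\mbox{ and }\quad\int\tau(fC_a)=\sum_a\tau(gP_agC_a)=E.$$
Expanding the quadratic form $\cl E$, and using $\cl E(f)\leq2\tau(fC_a)$, we obtain
$$\int\big(\cl E(g-f)-E\big)=-2E+\int\cl E(f)\leq0.$$
Suppose that $E>0$. By (\ref{eq_tangent}),
$$\tau(fC_a)+\Psi(g-f)-\Psi(g)\leq\tau(fC_a)-\frac Et\tau(f)+\big(\cl E(g-f)-E\big)\log\frac tE.$$
The right hand side has a non-positive integral and vanishes wherever $f=0$. As $f\neq0$ on a set of positive measure, (\ref{eq_greedy}) holds for some non-zero $f$. If $E=0$, choose $f\neq0$ with $\tau(fC_a)=0$. Then $\cl E(f)=\cl E(g-f)=0$, and (\ref{eq_greedy}) holds again.

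Now consider the families $(r_a)$ of mutually orthogonal subprojections of $g$ with
$$\sum_a\tau(r_aC_a)+\Psi\Big(g-\sum_ar_a\Big)\leq\Psi(g),$$
ordered componentwise. The zero family is one of them. A chain converges in $\|\cdot\|_\tau$ to its supremum, which satisfies the same inequality. By Zorn's Lemma there is a maximal family, and the claim, applied to $g-\sum_ar_a$, shows that its sum is $g$.
\end{proof}

Applying Lemma \ref{l_gs} directly to $e$ would cost a factor $\log(1/\delta)$. We avoid this by first dividing $e$ into layers.

\begin{theorem}\label{th_round}
There exists a PVM $(r_a)_{a\in A}$ in $eNe$ such that $R=\sum_au_ar_a$ satisfies
$$\bb E\|R-Ue\|_\tau^2\leq170\big(\bb E\|[U,h]\|^2\big)^{1/2}.$$
\end{theorem}

\begin{proof}
For any PVM in $eNe$ we have $R-Ue=\sum_a(u_a-U)r_a$, so the left hand side equals $4\sum_a\tau(r_aC_a)$. We must therefore achieve $\sum_a\tau(r_aC_a)\leq85\sqrt\delta$. If $\delta=0$, then $\cl E(e)=0$ and Lemma \ref{l_gs} applies.

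Assume that $\delta>0$. For $j\geq0$, let $F_j$ be given by Lemma \ref{l_cut} for $\sigma_j=2^{j+1}\sqrt\delta$. Then $F_{j+1}\leq e_{1+2\sigma_j}\leq F_j$ and $\tau(F_j)\to0$. Hence the projections $G_j=F_j-F_{j+1}$ are mutually orthogonal and add up to $F_0$. By (\ref{eq_tau}), $\tau(e-e_{1+s})\leq2s$. Consequently, $\tau(e-F_0)\leq8\sqrt\delta$ and
$$\tau(G_j)\leq\tau(e-e_{1+4\sigma_j})\leq16\cdot2^j\sqrt\delta.$$
The triangle inequality for $\cl E^{1/2}$ gives
$$\cl E(G_j)\leq(1+2^{-1/2})^2\,10\delta/\sigma_j\leq16\cdot2^{-j}\sqrt\delta.$$
Decompose each $G_j$ by Lemma \ref{l_gs}, add up the pieces with the same label $a$, and give $e-F_0$ an arbitrary label. Since $C_a\leq1$,
$$\sum_a\tau(r_aC_a)\leq8\sqrt\delta+16\sqrt\delta\sum_{j\geq0}2^{-j}(1+j\log4)\leq85\sqrt\delta.\qedhere$$
\end{proof}

When the whole PVM almost commutes with $h$, we can also control the trace norm. The next statement is a variant of the orthogonalisation theorem of de la Salle \cite{dls}.

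\begin{proposition}\label{p_orth}
Let $\gamma=(\sum_a\|[P_a,h]\|^2)^{1/2}$. Then $\sum_a\|e^\perp P_ae\|_\tau^2\leq\gamma$, and there exists a PVM $(r_a)$ in $eNe$ such that
$$\sum_a\|r_a-P_ae\|_\tau^2\leq8\gamma\quad\mbox{ and }\quad\sum_a\|r_a-eP_ae\|_1\leq3|A|\gamma.$$
\end{proposition}

\begin{proof}
Let $\eta=\sum_a\|e^\perp P_ae\|_\tau^2$, and take the $u_a$ to be independent uniform signs. By (\ref{eq_connes}),
$$2\eta=\bb E\|UeU-e\|_\tau^2\leq2\,\bb E\|UhU-h\|\leq2\gamma.$$
The operator $\bar e=\sum_aP_aeP_a$ commutes with each $P_a$, and $\tau(e\bar e)=1-\eta$. Starting from $g=e$, apply Lemma \ref{l_step} successively with $q=P_a$. By (i), at each step we can choose $t$ so that $\tau(g\bar e)$ does not decrease. We obtain a projection $e'$, equivalent to $e$ and commuting with each $P_a$, with $\tau(e'e)=\tau(e'\bar e)\geq1-\eta$.

Let $S=|e'e|$. Since $e$ and $e'$ are finite and equivalent, we can write $e'e=vS$ with $v^*v=e$ and $vv^*=e'$. Then $\tau(v)=\tau(S)\geq\tau(S^2)\geq1-\eta$, so $\|v-e\|_\tau^2$ and $\|v-e'\|_\tau^2$ are at most $2\eta$. The projections $r_a=v^*P_av$ form a PVM in $eNe$, and the identity
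$$r_a-P_ae=(v^*-e')P_av+P_a(v-e)$$
gives the first estimate. For the second, the operators $eP_ae-Sr_aS=e(1-e')P_ae$ are positive, and their traces add up to at most $\eta$. Finally, $\|r_a-Sr_aS\|_1\leq2\tau(e-S)\leq2\eta$ for each $a$.
\end{proof}

\section{Near-perfect strategies for imitation games}\label{s_imit}

In this section, we prove a quantitative form of the results of \cite[Section 5]{lmp}, and use it to describe the perfect quantum approximate strategies.

Say that $y$ \emph{separates} the answers $a\neq a'$ to the question $x$ if no $b$ satisfies $\lambda(x,y,a,b)=\lambda(x,y,a',b)=1$, and similarly with the players interchanged. Following \cite{lmp}, $\cl G$ is an \emph{imitation game} if any two answers to any question, of either player, are separated by some question of the other player. It is a \emph{mirror game} if the separating question can be chosen independently of the two answers.

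\begin{definition}
Let $0<\alpha\leq1$. We call $(\cl G,\nu)$ an \emph{$\alpha$-imitation game} if, conditionally on any question of either player, any two given answers to it are separated by the other player's question with probability at least $\alpha$. We call it an \emph{$\alpha$-mirror game} if, for each question, there is a single question of conditional probability at least $\alpha$ that separates all pairs of answers.
\end{definition}

An imitation game is an $\alpha$-imitation game for some $\alpha$ whenever $\nu$ has full support. A synchronous game with $\nu$ symmetric and $\nu(x|x)\geq\alpha$ for all $x$, called \emph{$\alpha$-synchronous} in \cite{mds}, is an $\alpha$-mirror game.

Represent $p\in\cl C_{\rm qc}$ as in Lemma \ref{l_form}, and set
$$\gamma_x^2=\sum_a\|[P_{x,a},h]\|^2=2\sum_{a\neq a'}\|P_{x,a}hP_{x,a'}\|^2.$$
Define $\gamma'_y$ in the same way from $(Q_{y,b})_b$. The following lemma passes from pairwise tests to a whole measurement with a linear loss. It is close in spirit to the pairwise bound for state discrimination of Cheng and Liu \cite{cl}, whose proof is different.

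\begin{lemma}\label{l_pair}
Let $\eps_x=\sum_y\nu(y|x)\eps_{x,y}(p)$. Then $\gamma_x^2\leq16|A|\eps_x/\alpha$ for an $\alpha$-imitation game, and $\gamma_x^2\leq4\eps_x/\alpha$ for an $\alpha$-mirror game. The symmetric estimates hold for $\gamma_y'$.
\end{lemma}

\begin{proof}
Write $P_a=P_{x,a}$. In the mirror case, there exist $y$ with $\nu(y|x)\geq\alpha$ and $g:B\to A$ such that $\lambda(x,y,a,b)=1$ implies $a=g(b)$. Take independent uniform signs $u_a$, and let $U=\sum_au_aP_a$ and $V=\sum_bu_{g(b)}Q_{y,b}$. By (\ref{eq_uv}),
$$\gamma_x^2=\bb E\|[U,h]\|^2\leq2\,\bb E\|Uh-hV\|^2\leq4\eps_{x,y}(p)\leq4\eps_x/\alpha.$$

In the general case, order $A$ linearly. If $a<a'$ and $y$ separates them, let
$$T^y_{aa'}=\sum_{b:\,\lambda(x,y,a',b)=1}Q_{y,b}\quad\mbox{ and }\quad T^y_{a'a}=1-T^y_{aa'}.$$
For either order of $a$ and $a'$, we then have
$$\|P_ahT^y_{aa'}\|^2\leq\sum_{b:\,\lambda(x,y,a,b)=0}p(a,b|x,y).$$
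Let $T_{aa'}$ be the average of $T^y_{aa'}$ with respect to $\nu(\cdot|x)$, conditioned on $y$ separating $a$ and $a'$. Then $T_{aa'}+T_{a'a}=1$. Put $W_{a'}=\sum_{a\neq a'}P_ahT_{aa'}$. By convexity,
$$w^2:=\sum_{a'}\|W_{a'}\|^2=\sum_{a\neq a'}\|P_ahT_{aa'}\|^2\leq|A|\eps_x/\alpha.$$
Inserting $T_{aa'}+T_{a'a}$ in the middle of $P_ah^2P_{a'}$, for each $a\neq a'$, we obtain the identity
$$h^2+\sum_aW_aW_a^*=\sum_a(P_ah+W_a)(P_ah+W_a)^*.$$
Denote both sides by $k_1^2$, with $k_1\geq0$, and let $k=(\sum_aP_ah^2P_a)^{1/2}$. Apply (\ref{eq_ay}), in a matrix algebra over $M$, to the rows $(h,0)$ and $(h,(W_a)_a)$, and then to the rows $(P_ah+W_a)_a$ and $(P_ah)_a$. This gives $\|h-k_1\|\leq\sqrt2w$ and $\|k_1-k\|\leq\sqrt2w$. Since $k$ commutes with each $P_a$, we conclude that $\gamma_x^2\leq2\|h-k\|^2\leq16w^2$.
\end{proof}

\begin{theorem}\label{th_robust}
Let $(\cl G,\nu)$ be an $\alpha$-imitation game and $p\in\cl C_{\rm qc}$. Set $\kappa=m\,\eps(p)/\alpha$; for an $\alpha$-mirror game, set $\kappa=\eps(p)/\alpha$. There exists $p'\in\cl C_{\rm tr}$ such that
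\begin{itemize}
\item[(i)] $\bb E_\nu\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|\leq40m\sqrt\kappa$;
\item[(ii)] $\bb E_\nu\sum_{a,b}\big(\sqrt{p(a,b|x,y)}-\sqrt{p'(a,b|x,y)}\big)^2\leq240\sqrt\kappa$;
\item[(iii)] $\eps(p')\leq500\sqrt\kappa$.
\end{itemize}
If $p\in\cl C_{\rm q}$, then $p'$ can be chosen in $\cl C_{\rm qm}$.
\end{theorem}

\begin{proof}
Proposition \ref{p_orth} gives PVM's $(r_{x,a})_a$ and $(s_{y,b})_b$ in $eNe$. Let $p'$ be their correlation, which lies in the required class by Lemma \ref{l_form}. By Lemma \ref{l_pair}, $\bb E_\nu(\gamma_x+\gamma'_y)\leq8\sqrt\kappa$. Fix $(x,y)$ and omit it from the notation for the measurements.

(i) Consider the four arrays, indexed by $(a,b)$,
$$\tr(hP_ahQ_b),\quad\tr(h^2P_aQ_b)=\tau(eP_aQ_b),\quad\tau(eP_aeQ_b),\quad\tau(r_as_b).$$
The first is $p$ and the last is $p'$. The first two successive differences are $\tr(h[P_a,h]Q_b)$ and $\tau(eP_ae^\perp Q_be)$. By the Cauchy--Schwarz inequality, their $\ell^1$-norms are at most $m\gamma_x$ and $m(\gamma_x\gamma'_y)^{1/2}$. The third difference has $\ell^1$-norm at most
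$$\sum_a\|eP_ae-r_a\|_1+\sum_b\|eQ_be-s_b\|_1\leq3m(\gamma_x+\gamma'_y).$$
The total is at most $5m(\gamma_x+\gamma'_y)$.

(ii) We adapt the chain of comparisons in \cite{mds}, staying at the level of square roots. The arrays
$$\|P_ahQ_b\|,\quad\|hP_aQ_b\|=\|eP_aQ_b\|_\tau,\quad\|r_aQ_b\|_\tau,\quad\|r_as_b\|_\tau$$
lead from $\sqrt p$ to $\sqrt{p'}$. The squares of their successive $\ell^2$-distances are at most $\gamma_x^2$, $8\gamma_x$ and $8\gamma'_y$. Since $\gamma_x\leq2$,
\begin{equation}\label{eq_hell}
\sum_{a,b}\big(\sqrt{p(a,b|x,y)}-\sqrt{p'(a,b|x,y)}\big)^2\leq30(\gamma_x+\gamma'_y).
\end{equation}

(iii) Sum the inequality $p'\leq2p+2(\sqrt p-\sqrt{p'})^2$ over the losing answers, and use (ii) and $\eps(p)\leq\sqrt\kappa$.
\end{proof}

\noindent{\bf Remark.} For an $\alpha$-synchronous game, (\ref{eq_hell}) with $y=x$ shows that the average over $x$ of $\sum_a\|r_{x,a}-s_{x,a}\|_\tau^2$ is $O(\sqrt\kappa)$. Hence the synchronous correlation $\tau(r_{x,a}r_{y,b})$ also loses with probability $O(\sqrt{\eps(p)/\alpha})$. This replaces the exponent $1/4$ in \cite[Theorem 0.1]{mds} by $1/2$.

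\medskip

We now turn to perfect strategies. The algebra $C^*(\cl G)$ is the universal unital C*-algebra generated by PVM's $(p_{x,a})_a$ and $(q_{y,b})_b$ with $p_{x,a}q_{y,b}=0$ whenever $\lambda(x,y,a,b)=0$. Let $\cl A(X,A)$ be the universal unital C*-algebra generated by PVM's $(e_{x,a})_a$, $x\in X$, let $\cl S_{X,A}$ be their span, and let $\rho:\cl A(X,A)\to C^*(\cl G)$ be the *-homomorphism with $\rho(e_{x,a})=p_{x,a}$. A tracial state $\tau$ on a unital C*-algebra $\cl A$ is \emph{amenable} if $z\otimes w^{\rm op}\mapsto\tau(zw)$ extends to a state on $\cl A\otimes_{\min}\cl A^{\rm op}$ \cite[Theorem 6.2.7]{bo}.

\begin{lemma}\label{l_onto}
If $\cl G$ is an imitation game, then $\rho$ is surjective.
\end{lemma}

\begin{proof}
Fix $y$ and $b$. Let $T_x=\sum_{a:\,\lambda(x,y,a,b)=0}p_{x,a}$ and $T=\sum_xT_x$, so that $Tq_{y,b}=0$. If $x$ separates $b$ and $b'$, then $(1-T_x)q_{y,b'}=0$, and so $T\geq T_x\geq q_{y,b'}$. Thus $|B|\,T\geq1-q_{y,b}$. It follows that the spectrum of $T$ misses $(0,1/|B|)$, and that $q_{y,b}=\chi_{\{0\}}(T)$ is a continuous function of $T$.
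\end{proof}

\begin{theorem}\label{th_qa}
Let $\cl G$ be an imitation game and $p$ be a non-signalling correlation. The following are equivalent:
\begin{itemize}
\item[(i)] $p\in\cl C_{\rm qa}(\cl G)$;
\item[(ii)] $p$ is perfect and lies in the closure of $\cl C_{\rm qm}$;
\item[(iii)] there is a unital *-homomorphism $\varphi$ from $C^*(\cl G)$ into a tracial ultraproduct $(\prod_{\cl U}M_{d_n},\tau_{\cl U})$ with $p(a,b|x,y)=\tau_{\cl U}(\varphi(p_{x,a}q_{y,b}))$;
\item[(iv)] there is a tracial state $\tau$ on $C^*(\cl G)$ such that $\tau\circ\rho$ is amenable and $p(a,b|x,y)=\tau(p_{x,a}q_{y,b})$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $\nu$ uniform and $p_n\in\cl C_{\rm q}$ with $p_n\to p$. Then $\eps(p_n)\to0$, so the correlations $p_n'\in\cl C_{\rm qm}$ from Theorem \ref{th_robust} converge to $p$.

(ii)$\Rightarrow$(iii) A rational convex combination of correlations from matrix algebras is realised in a single matrix algebra, by block diagonal PVM's. Hence $p$ is a limit of correlations given by PVM's in algebras $M_{d_n}$. Their images in the ultraproduct satisfy the relations of $C^*(\cl G)$, because $p$ is perfect and $\tau_{\cl U}$ is faithful.

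(iii)$\Rightarrow$(iv) Let $\tau=\tau_{\cl U}\circ\varphi$. A PVM in the ultraproduct lifts to a sequence of PVM's. So $\tau\circ\rho$ is a weak* limit of traces that factor through matrix algebras, and is therefore amenable.

(iv)$\Rightarrow$(i) By Lemma \ref{l_onto}, each PVM $(q_{y,b})_b$ lifts to a POVM $(g_{y,b})_b$ in $\cl A(X,A)$. As $\cl S_{Y,B}$ is the operator system coproduct of copies of $\ell^\infty(B)$, there is a unital completely positive map $\psi:\cl S_{Y,B}\to\cl A(X,A)^{\rm op}$ sending its generators $f_{y,b}$ to $g_{y,b}^{\rm op}$. Composing ${\rm id}\otimes\psi$ with the state provided by amenability, we obtain a state $s$ on $\cl S_{X,A}\otimes_{\min}\cl S_{Y,B}$ with $s(e_{x,a}\otimes f_{y,b})=p(a,b|x,y)$. By \cite[Corollary 3.3]{lmp}, this means that $p\in\cl C_{\rm qa}$. The relations of $C^*(\cl G)$ show that $p$ is perfect.
\end{proof}

As in the theorem for mirror games \cite[Theorem 6.4]{lmp}, the amenable trace here lives on $\cl A(X,A)$; we make no claim about amenability on $C^*(\cl G)$ itself.

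\section{Agreement games}\label{s_agree}

In a projection game, two answers may be separated only with a very small probability. In this section, we show that this has no effect on the cost of rounding.

\begin{definition}
We call $(\cl G,\nu)$ an \emph{agreement game} if, for each $(x,y)$ in the support of $\nu$, there are maps $f_{x,y}$ on $A$ and $g_{x,y}$ on $B$, with values in a finite set $\Lambda$, such that
$$\lambda(x,y,a,b)=1\ \Longleftrightarrow\ f_{x,y}(a)=g_{x,y}(b).$$
\end{definition}

\begin{example}
\emph{Projection games} are those with $g_{x,y}={\rm id}$. They include unique games, and the game of a constraint system in which Alice gives a satisfying assignment to a constraint and Bob gives the value of one of its variables. If instead both players receive constraints and are compared on their common variables, the result is again an agreement game. Inadmissible answers are accommodated by labels that the other player never uses.
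\end{example}

\begin{theorem}\label{th_agree}
Let $(\cl G,\nu)$ be an agreement game and $p\in\cl C_{\rm qc}$. There exists $p'\in\cl C_{\rm tr}$ with
$$\eps(p')\leq750\sqrt{\eps(p)}.$$
If $p\in\cl C_{\rm q}$, then $p'$ can be chosen in $\cl C_{\rm qm}$.
\end{theorem}

\begin{proof}
Represent $p$ as in Lemma \ref{l_form} and write $\eps=\eps(p)$. Draw $(x,y)$ from $\nu$ and, independently, uniform independent signs $(w_c)_{c\in\Lambda}$. Set $u_a=w_{f_{x,y}(a)}$, $v_b=w_{g_{x,y}(b)}$ and
$$U=\sum_au_aP_{x,a},\qquad V=\sum_bv_bQ_{y,b}.$$
The mean of $(u_a-v_b)^2$ over $w$ is $2$ if $(a,b)$ loses, and $0$ otherwise. Therefore $\bb E\|Uh-hV\|^2=2\eps$ and, by (\ref{eq_uv}),
\begin{equation}\label{eq_four}
\bb E\|[U,h]\|^2+\bb E\|[V,h]\|^2\leq4\eps.
\end{equation}
For each $x$, apply Theorem \ref{th_round} to $(P_{x,a})_a$ and the conditional distribution of $u$ given $x$. This yields a PVM $(r_{x,a})_a$ in $eNe$ that depends only on $x$. In the same way, we obtain PVM's $(s_{y,b})_b$. Let $p'$ be their correlation, and put $R=\sum_au_ar_{x,a}$ and $S=\sum_bv_bs_{y,b}$. By Jensen's inequality and (\ref{eq_four}),
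$$\bb E\|R-Ue\|_\tau^2+\bb E\|S-Ve\|_\tau^2\leq170\sqrt{8\eps}\leq481\sqrt\eps.$$
Since $(U-V)h=(Uh-hV)-[V,h]$, (\ref{eq_tau}) and (\ref{eq_four}) give
$$\bb E\|(U-V)e\|_\tau^2=\bb E\|(U-V)h\|^2\leq12\eps.$$
Hence $2\eps(p')=\bb E\|R-S\|_\tau^2\leq3(481\sqrt\eps+12\eps)\leq1500\sqrt\eps$.
\end{proof}

\begin{corollary}\label{c_values}
Every agreement game, and in particular every projection game, satisfies
$$1-\omega_{\rm tr}\leq750\sqrt{1-\omega_{\rm qc}}\quad\mbox{ and }\quad1-\omega_{\rm qm}\leq750\sqrt{1-\omega_{\rm q}}.$$
\end{corollary}

\section{Optimality}\label{s_opt}

In this section, we show that neither the square root nor the presence of $m$ can be improved away. The first examples come from the Mermin--Peres magic square \cite{mermin, peres}. It has nine variables $v_{ij}\in\{-1,1\}$ and six constraints: each row and column has product $1$, except the third column, which has product $-1$. In the game $\cl M$, the referee picks one of the $18$ incident constraint--variable pairs uniformly. This is both a projection game and a $\frac13$-imitation game. Let $\beta(p)$ be the mean of Bob's answer to $v_{12}$.

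\begin{lemma}\label{l_ms}
For the game $\cl M$, every $p\in\cl C_{\rm tr}$ satisfies $|\beta(p)|\leq324\,\eps(p)$. On the other hand, for each $0<\delta<1$ there exists $p_\delta\in\cl C_{\rm q}$ with $\beta(p_\delta)=\delta$ and $\eps(p_\delta)\leq\delta^2/2$.
\end{lemma}

\begin{proof}
We may assume that Alice always satisfies her constraint. Let $B_{ij}$ be Bob's observables. For each incident pair, the squared $\|\cdot\|_\tau$-distance between the two players' observables is four times their probability of disagreeing. These $18$ distances therefore add up to at most $36\sqrt{\eps(p)}$. Using each constraint once in the standard way,
$$B_{11}B_{12}B_{21}B_{22}\approx B_{13}B_{23}\approx-B_{33}\approx-B_{31}B_{32}\approx-B_{11}B_{21}B_{12}B_{22},$$
with total error at most $36\sqrt{\eps(p)}$. Thus the projections $f=(1+B_{12})/2$ and $f'=(1-B_{21}B_{12}B_{21})/2$ satisfy
$$|\beta(p)|=|\tau(f)-\tau(f')|\leq\|f-f'\|_\tau^2\leq324\,\eps(p).$$

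Let $\psi_\delta=\sqrt{(1+\delta)/2}\,|00\rangle+\sqrt{(1-\delta)/2}\,|11\rangle$. The usual perfect strategy uses the state $\psi_0\otimes\psi_0$ and the same real observables for both players, with $v_{12}$ given by the standard basis measurement of the second qubit. Let $p_\delta$ use these measurements on $\psi_0\otimes\psi_\delta$. The projections onto losing events annihilate $\psi_0\otimes\psi_0$, so $\eps(p_\delta)\leq1-|\langle\psi_\delta|\psi_0\rangle|^2\leq\delta^2/2$.
\end{proof}

\begin{theorem}\label{th_sharp}
Let $0<\delta\leq1/324$.
\begin{itemize}
\item[(i)] For the game $\cl M$, every $p'\in\cl C_{\rm tr}$ satisfies $\bb E_\nu\sum_{a,b}|p_\delta-p'|\geq\delta/666$.
\item[(ii)] There is a projection game with $1-\omega_{\rm q}\leq\delta^2$ and $1-\omega_{\rm tr}\geq\delta/1296$.
\item[(iii)] There is a $\frac12$-synchronous game with $1-\omega_{\rm q}\leq\delta^2$ and $1-\omega_{\rm tr}\geq\delta/2592$.
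\end{itemize}
Thus the exponent $1/2$ is optimal in Theorem \ref{th_robust} (i), even for one fixed game; in Theorem \ref{th_robust} (ii) and (iii) for mirror games; and in Theorem \ref{th_agree}.
\end{theorem}

\begin{proof}
(i) If $\Delta$ is the distance in question, then $\eps(p')\leq\delta^2/2+\Delta$ and $\beta(p')\geq\delta-9\Delta$. Lemma \ref{l_ms} gives $333\Delta\geq\delta-162\delta^2\geq\delta/2$.

(ii) Take $n\geq4\delta^{-4}$ disjoint copies of the magic square, and let $z_i$ be the variable $v_{12}$ of the $i$-th copy. Add the constraint
$$z_1+\dots+z_n\geq n\delta/2.$$
The referee picks $i$ uniformly. With probability $1/2$ he plays $\cl M$ on the $i$-th copy; otherwise he sends the new constraint to Alice and $z_i$ to Bob.

Let the players share $\psi_0\otimes\psi_\delta^{\otimes n}$, and play the $i$-th copy as in Lemma \ref{l_ms} on $\psi_0$ and the $i$-th factor $\psi_\delta$. On the new constraint, Alice measures her last $n$ qubits in the standard basis. Her values agree with Bob's and are independent with mean $\delta$. By Chebyshev's inequality, they violate the constraint with probability at most $4/(n\delta^2)\leq\delta^2$. Hence $1-\omega_{\rm q}\leq\delta^2$.

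Now let $p\in\cl C_{\rm tr}$ lose the two kinds of test with probabilities $\eps_1$ and $\eps_2$, respectively. The mean of Bob's answer to $z_i$, averaged over $i$, is at most $324\eps_1$ by Lemma \ref{l_ms}. By the new constraint, it is at least $\delta/2-2\eps_2$. Therefore $\delta/2\leq324(\eps_1+\eps_2)=648\,\eps(p)$.

(iii) With probability $1/2$, play the game from (ii) with the two roles assigned at random. Otherwise, draw a question from the marginal of that symmetrised distribution, send it to both players, and require equal answers. The strategy above loses each of the new tests with probability at most $\delta^2$, and a tracial strategy still loses the old ones with probability at least $\delta/1296$.
\end{proof}

Finally, one might hope that $1-\omega_{\rm tr}$ is controlled by $(1-\omega_{\rm q})/\alpha$ alone for all $\alpha$-imitation games, as it is for $\alpha$-mirror games. This is false. We use a theorem of Man\v{c}inska \cite[Theorem 3]{man}: there is a game $\cl G_0$, with uniformly distributed questions, that has a perfect quantum strategy and satisfies $\omega_{\rm tr}(\cl G_0)<1$. The subspace states in the proof are those of \cite{ac}.

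\begin{theorem}\label{th_size}
There exists $c>0$ such that, for every $0<\beta\leq1/4$, some $(\beta/24)$-imitation game satisfies $1-\omega_{\rm q}\leq2\beta^2$ and $1-\omega_{\rm tr}\geq c$.
\end{theorem}

\begin{proof}
Encode the answers of $\cl G_0$ as strings $a\in\{0,1\}^k$, and let $V=\bb F_2^{2n}$. On a question of $\cl G_0$, a player now answers with a pair $(a,z)\in\{0,1\}^k\times V^k$. There are three tests.
\begin{itemize}
\item[(a)] With probability $1-\beta-\beta^2$, the game $\cl G_0$ is played, ignoring $z$.
\item[(b)] With probability $\beta$, a random player receives a random question of $\cl G_0$ and answers $(a,z)$. The other receives an auxiliary question, which is $0$, $1$, or a uniform pair $(t_0,t_1)\in V^2$, with probability $1/3$ each. To $j\in\{0,1\}$ he answers with $w\in V^k$, and wins if $w_i=z_i$ whenever $a_i=j$. To $(t_0,t_1)$ he answers with subspaces $W_1,\dots,W_k$ of $V$, and wins if $z_i+t_0\in W_i$ whenever $a_i=0$, and $z_i+t_1\in W_i^\perp$ whenever $a_i=1$.
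\item[(c)] With probability $\beta^2$, a random player receives an auxiliary question as in (b), the other receives a marked copy of it, and their answers must be equal.
\end{itemize}
Distinct answers $(a,z)$ and $(a,z')$ are separated by one of the questions $0$ and $1$. If $a_i=0$ and $a'_i=1$, then $(t_0,t_1)$ separates $(a,z)$ and $(a',z')$ whenever $(z_i+t_0)\cdot(z'_i+t_1)=1$, which has probability at least $1/4$. Answers to the auxiliary and marked questions are separated in (c), which has conditional probability at least $\beta/(1+\beta)$. So this is a $(\beta/24)$-imitation game. Test (a) shows that $1-\omega_{\rm tr}\geq c:=(1-\omega_{\rm tr}(\cl G_0))/2$.

To construct a quantum strategy, start with a perfect strategy for $\cl G_0$. For each player and each $i\leq k$, add a maximally entangled vector in $\bb C^V\otimes\bb C^V$. Having obtained $a$, the player finds $z_i$ by measuring the $i$-th of these in the standard basis if $a_i=0$, and in the Hadamard basis if $a_i=1$. On the question $j$, the other player measures all $k$ of them in the basis corresponding to $j$, and always wins.

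For an $n$-dimensional subspace $W\subseteq V$, let $|W\rangle$ be its normalised indicator function. It is supported on $W$, and its Hadamard transform on $W^\perp$. Let $G$ be the projection onto the functions on $V$ that vanish at $0$ and have sum zero. The group $GL(V)$ is doubly transitive on $V\setminus\{0\}$, so it acts irreducibly on the range of $G$. Hence a fixed multiple of the operators $G|W\rangle\langle W|G$, together with $1-G$, is a POVM. On the question $(0,0)$, it is applied to each of the $k$ vectors. The outcome $1-G$ has probability $2/|V|$, and the outcome $W$ leaves the first player with the normalisation of $G|W\rangle$. The range of $1-G$ is spanned by $|0\rangle$ and the normalised constant function, which have inner product $2^{-n}$ with each other and $2^{-n/2}$ with $|W\rangle$. So $\|(1-G)|W\rangle\|\to0$ as $n\to\infty$, uniformly in $W$. For a general $(t_0,t_1)$, conjugate the POVM by the real unitary $|v\rangle\mapsto(-1)^{v\cdot t_1}|v+t_0\rangle$.

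This strategy always wins (a), and loses (b) with probability tending to $0$. For large $n$, its total losing probability is at most $2\beta^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
{\sc S. Aaronson and P. Christiano},
{\it Quantum money from hidden subspaces},
{\rm Proc. 44th ACM Symposium on Theory of Computing (2012), 41-60}.

\bibitem{ay}
{\sc H. Araki and S. Yamagami},
{\it An inequality for Hilbert-Schmidt norm},
{\rm Comm. Math. Phys. 81 (1981), 89-96}.

\bibitem{bo}
{\sc N. P. Brown and N. Ozawa},
{\it C*-algebras and finite-dimensional approximations},
{\rm American Mathematical Society, 2008}.

\bibitem{cl}
{\sc H.-C. Cheng and P.-C. Liu},
{\it Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics},
{\rm preprint (2026), arXiv:2606.06246}.

\bibitem{cm}
{\sc R. Cleve and R. Mittal},
{\it Characterization of binary constraint system games},
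{\rm Lecture Notes in Comput. Sci. 8572, Springer (2014), 320-331}.

\bibitem{connes}
{\sc A. Connes},
{\it Classification of injective factors},
{\rm Ann. of Math. (2) 104 (1976), 73-115}.

\bibitem{culf}
{\sc E. Culf},
{\it Almost perfect strategies for projection games are approximately tracial},
{\rm preprint (2026), arXiv:2603.14746}.

\bibitem{hkpv}
{\sc J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag},
{\it Determinantal processes and independence},
{\rm Probab. Surv. 3 (2006), 206-229}.

\bibitem{kps}
{\sc S.-J. Kim, V. I. Paulsen and C. Schafhauser},
{\it A synchronous game for binary constraint systems},
{\rm J. Math. Phys. 59 (2018), 032201}.

\bibitem{lalonde}
{\sc O. Lalonde},
{\it Maximally entangled states are not complete for pseudo-telepathy},
{\rm preprint (2026), arXiv:2608.05378}.

\bibitem{lyz}
{\sc H. Liang, T. Yu and L. Zhi},
{\it Perfect quantum approximate strategies for imitation games},
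{\rm preprint (2024), arXiv:2410.09525}.

\bibitem{lin}
{\sc J. Lin},
{\it Tracial embeddable strategies: lifting MIP* tricks to MIPco},
{\rm preprint (2023), arXiv:2304.01940}.

\bibitem{lmp}
{\sc M. Lupini, L. Man\v{c}inska, V. I. Paulsen, D. E. Roberson, G. Scarpa, S. Severini, I. G. Todorov and A. Winter},
{\it Perfect strategies for non-signalling games},
{\rm preprint (2018), arXiv:1804.06151}.

\bibitem{lyons}
{\sc R. Lyons},
{\it Determinantal probability measures},
{\rm Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167-212}.

\bibitem{man}
{\sc L. Man\v{c}inska},
{\it The right entanglement for perfect nonlocality and zero-error communication},
{\rm preprint (2026), arXiv:2610.06512}.

\bibitem{mds}
{\sc A. Marrakchi and M. de la Salle},
{\it Almost synchronous correlations and Tomita-Takesaki theory},
{\rm preprint (2023), arXiv:2307.08129}.

\bibitem{mermin}
{\sc N. D. Mermin},
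{\it Simple unified form for the major no-hidden-variables theorems},
{\rm Phys. Rev. Lett. 65 (1990), 3373-3376}.

\bibitem{pad}
{\sc C. Paddock},
{\it Rounding near-optimal quantum strategies for nonlocal games to strategies using maximally entangled states},
{\rm preprint (2022), arXiv:2203.02525}.

\bibitem{psstw}
{\sc V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter},
{\it Estimating quantum chromatic numbers},
{\rm J. Funct. Anal. 270 (2016), 2188-2222}.

\bibitem{peres}
{\sc A. Peres},
{\it Incompatible results of quantum measurements},
{\rm Phys. Lett. A 151 (1990), 107-108}.

\bibitem{dls}
{\sc M. de la Salle},
{\it Orthogonalization of positive operator valued measures},
{\rm C. R. Math. Acad. Sci. Paris 360 (2022), 549-560}.

\bibitem{vid}
{\sc T. Vidick},
{\it Almost synchronous quantum correlations},
{\rm J. Math. Phys. 63 (2022), 022201}.

\end{thebibliography}

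\end{document}
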